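\documentclass{article}

\usepackage{amssymb,amsmath}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newcommand{\C}{{\bf C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf Differential transcendence of wall-crossing automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For quivers whose only oriented cycles are loops, we determine when the factors of the wall-crossing formula are algebraic and when they are differentially algebraic. The answer depends only on the position of the vertices carrying at least two loops. As soon as two such vertices are joined by a path, the factors need not satisfy algebraic differential equations. The same happens for certain quivers without oriented cycles, equipped with a generic stability.
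\end{abstract}

\section{Introduction}

The wall-crossing formula of M.~Kontsevich and Y.~Soibelman \cite{KS} encodes Donaldson-Thomas type invariants in the factors of a single Poisson automorphism. For quivers without oriented cycles, M.~Reineke \cite{R1} expressed these factors by generating series of Euler characteristics of framed moduli spaces. It is natural to ask what kind of functions they are.\\[1ex]
The known results point towards algebraicity. The diagonal series of the Kronecker quivers is algebraic \cite{R2}. Kontsevich and Soibelman observed algebraicity in much greater generality, and announce a theorem of this kind for their class of algebraic stability data in \cite[Section 6.3]{KS2}. See \cite{M} for explicit equations and their consequences, and \cite{T} for rank two. We ask where algebraicity ends and what replaces it.\\[1ex]
Theorem \ref{main} answers this for all quivers whose only oriented cycles are loops. For these quivers the automorphism to be factored is always algebraic. Nevertheless three kinds of behaviour occur: the factors are algebraic, or they are transcendental but differentially algebraic, or they are not even differentially algebraic. The three cases can be read off from the quiver. In the second case elliptic periods appear, for instance that of the Hesse pencil. To our knowledge, the third case has not been observed before in wall-crossing. It also occurs within the class of quivers studied in \cite{R1} (Corollary \ref{acyclic}). The picture resembles the classification of walks in the quarter plane \cite{BBR,DHRS}, although no elliptic curve governs the general case here.\\[1ex]
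In section \ref{wh} we rewrite the factorization as a nonlinear Wiener-Hopf problem, a formal analogue of the integral equations of \cite{GMN}. In section \ref{positive} we reduce it, when possible, to finitely many equations. The algebraicity obtained there when no vertex has two loops is the phenomenon found by Kontsevich and Soibelman, and we do not claim it as new. The core of the paper is section \ref{negative}. We show that the ideal of all differential equations of a factor descends along two different finite maps, and is therefore invariant under both Galois groups. Comparing the two actions produces an infinite-dimensional Lie algebra of symmetries, which a differentially algebraic function cannot have. This last step is in the spirit of the Galois groupoid of B.~Malgrange \cite{Mal} and its use for rational maps by G.~Casale \cite{Cas}, but none of that theory is needed. Section \ref{examples} contains examples.\\[1ex]
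Two questions remain open. We do not classify quivers with longer oriented cycles. And we prove differential transcendence for the product of all factors above a given slope, not for a single factor.

\section{Statement of the result}\label{statement}

Let $Q$ be a quiver with set of vertices $I=\{1,\ldots,r\}$. Write $\ell_i$ for the number of loops at $i$ and $a_{ij}$ for the number of arrows from $i$ to $j\neq i$, and put $a_{ii}=0$. We assume that $Q$ has no oriented cycle through two or more vertices, and number the vertices so that $a_{ij}=0$ for $i<j$. A vertex $i$ is called {\em wild} if $\ell_i\geq 2$.\\[1ex]
The antisymmetrized Euler form has matrix $b_{ij}=a_{ji}-a_{ij}$. It defines the Poisson bracket $\{x_i,x_j\}=b_{ij}x_ix_j$ on $B=\C[[x_1,\ldots,x_r]]$. Let $f_i(x)$ be the power series with $f_i=1+xf_i^{\ell_i}$, and define
$$T_i(x_j)=x_j\,f_i(x_i)^{b_{ij}},\qquad T=T_1\circ\ldots\circ T_r.$$
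For a stability $\Theta:{\bf Z}I\rightarrow{\bf Z}$, the wall-crossing formula reads
\begin{equation}\label{wcf}
T=\prod^\leftarrow_{\mu\in{\bf Q}}T_\mu,\qquad T_\mu(x_j)=x_j\prod_{i\in I}Q_\mu^i(x)^{b_{ij}},
\end{equation}
with slopes decreasing from left to right. Here $Q^i_\mu(x)=\sum_d\chi(M_{d,i}^\Theta(Q))x^d$, the sum running over $d=0$ and the dimension vectors of slope $\Theta(d)/\dim d=\mu$, and $M_{d,i}^\Theta(Q)$ is the smooth model of \cite{ER} framed at $i$.\\[1ex]
Without loops, (\ref{wcf}) is \cite[Theorem 2.1]{R1}. The same proof applies with loops. Indeed, the Harder-Narasimhan recursion and \cite[Theorem 5.2]{ER} hold for all quivers, the generating series of the stack of representations is still the ordered product of those of the vertices, and the one-vertex quiver contributes $f_i$ by \cite[Proposition 3.1]{R2}.\\[1ex]
Fix a slope $\mu$, and let $\theta$ be an integral positive multiple of $\Theta-\mu\dim$; every integral functional $\theta=(\theta_1,\ldots,\theta_r)$ arises in this way. Collecting the factors of slope larger than, equal to and smaller than $\mu$, we write
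$$T=T_+\circ T_0\circ T_-.$$
Let $\cG$ be the group of automorphisms of $B$ of the form $x_j\mapsto x_j(1+g_j)$ with $g_j(0)=0$. Let $\cG_+$, $\cG_0$, $\cG_-$ be the subgroups where all monomials $x^d$ of the $g_j$ satisfy $\theta(d)>0$, $\theta(d)=0$, $\theta(d)<0$, respectively. By induction on the degree, each element of $\cG$ has a unique factorization in $\cG_+\cG_0\cG_-$, and the above is that of $T$.

\begin{definition} A formal power series is {\em differentially algebraic} if its partial derivatives of all orders generate a field of finite transcendence degree over $\C$. An element of $\cG$ is algebraic, or differentially algebraic, if the images of all $x_j$ are.
\end{definition}

Equivalently, the series satisfies a non-trivial algebraic ordinary differential equation with respect to each variable.

\begin{theorem}\label{main} Let $Q$ be a quiver whose only oriented cycles are loops.
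\begin{enumerate}
\item The automorphisms $T_+$, $T_0$, $T_-$ are algebraic for all $\theta$ if and only if no wild vertex is joined to another vertex by an arrow.
\item They are differentially algebraic for all $\theta$ if and only if there is no oriented path between two distinct wild vertices.
\item If there is such a path, and a shortest one leads from $i$ to $j$, then $T_+$ is not differentially algebraic for any $\theta$ with $\theta_i>0>\theta_j$.
\end{enumerate}
Under the condition of part 1, respectively part 2, all series $Q^i_\mu$ are algebraic, respectively differentially algebraic.
\end{theorem}

\section{A Wiener-Hopf problem}\label{wh}

We translate the factorization of $T$ into equations for $r$ power series. Define the following elements of $B$:
$$u_j=T_+(x_j),\qquad y_j=T(x_j),\qquad X_j=(T_1\circ\ldots\circ T_{j-1})(x_j),\qquad z_j=f_j(X_j).$$
Each of the tuples $x$, $u$, $y$ is a system of coordinates on $B$. By induction on $k$, the automorphism $T_1\circ\ldots\circ T_k$ maps $x_j$ to $x_j\prod_{i\leq k}z_i^{b_{ij}}$. Hence
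\begin{equation}\label{xy}
X_j=x_j\prod_kz_k^{a_{jk}}=y_j\prod_kz_k^{a_{kj}}.
\end{equation}
Give $u^d$ the degree $\theta(d)$. Splitting the logarithm, we write any $h\in\C[[u]]$ with constant term $1$ uniquely as $h=h^+h^0h^-$, where $h^+-1$, $h^0-1$, $h^--1$ have no constant term and contain only monomials of positive, zero and negative degree, respectively.

\begin{proposition}\label{system} The $z_j$ are the unique series in $u$ with constant term $1$ such that
\begin{equation}\label{whs}
z_j=f_j(X_j),\qquad X_j=u_j\prod_k(z_k^0z_k^-)^{a_{jk}}(z_k^+)^{a_{kj}}.
\end{equation}
The automorphisms $T_+^{-1}$, $T_0$ and $T_0\circ T_-$ multiply $x_j$ by
$$\prod_kz_k^+(x)^{-b_{kj}},\qquad \prod_kz_k^0(x)^{b_{kj}},\qquad \prod_k\bigl(z_k^0(x)z_k^-(x)\bigr)^{b_{kj}},$$
respectively. Moreover, $z_k^0=Q_\mu^k$.
\end{proposition}

\proof The expression of $x_j$ in terms of $u$ is the series $T_+^{-1}(x_j)$, and that of $y_j$ is $(T_0\circ T_-)(x_j)$. Thus $x_j/u_j$ equals its own factor $(\cdot)^+$, while $(y_j/u_j)^+=1$. The first equality of (\ref{xy}) therefore determines the factors $(\cdot)^0$ and $(\cdot)^-$ of $X_j/u_j$, and the second determines its factor $(\cdot)^+$. This is (\ref{whs}). Uniqueness follows by induction on the total degree, since $u_j$ divides $X_j$.\\[1ex]
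Substituting (\ref{whs}) into (\ref{xy}) gives the formulas for $T_+^{-1}$ and $T_0\circ T_-$. The formula for $T_0$ is obtained by taking the factor $(\cdot)^0$. For the last claim, add to $Q$ a vertex $\infty$ with a single arrow $\infty\rightarrow k$, and compute $T_0(x_\infty)/x_\infty$ at $x_\infty=0$ both from this formula and from (\ref{wcf}).\hb

\section{Algebraic and differentially algebraic factors}\label{positive}

In this section we prove the sufficiency of the conditions in Theorem \ref{main}. Let $\cW$ be either the class of algebraic or the class of differentially algebraic power series, in any number of variables. We use the following facts, which are classical in the first case; see \cite{vdD,vdH} for the second.
\begin{itemize}
\item $\cW$ is closed under ring operations, inversion of units, substitution of series without constant term, and the implicit function theorem. In particular, the elements of $\cG$ with components in $\cW$ form a group.
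\item If $h(s,c)\in\cW$ and $h(s,0)\neq 0$, then both the Weierstrass polynomial of $h$ with respect to $s$ and the corresponding unit belong to $\cW$.
\end{itemize}

\begin{proposition}\label{suff} If no oriented path joins two distinct wild vertices, all $z_j^+$, $z_j^0$, $z_j^-$ are differentially algebraic. If there is no wild vertex, they are algebraic.
\end{proposition}

\proof Let $\cW$ be the class in question. Let $I^-$ be the set of vertices from which no wild vertex can be reached, and $I^+$ the set of vertices which cannot be reached from a wild vertex; paths of length zero are allowed. By assumption, $I^+\cup I^-$ is the set of all non-wild vertices, and for an arrow $j\rightarrow k$ with $j\neq k$ we have
\begin{equation}\label{reach}
j\in I^+\quad\mbox{or}\quad k\in I^-.
\end{equation}
For non-wild $j$ we have $f_j(X)^{\epsilon_j}=1+\epsilon_jX$, where $\epsilon_j=1$ if $\ell_j=0$ and $\epsilon_j=-1$ if $\ell_j=1$.\\[1ex]
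We replace $u_j$ by $u_js^{\theta_j}$ and introduce finitely many parameters $c$. We work in $\C[s^{\pm1}][[u,c]]$, where the factorization $h=h^+h^0h^-$ now refers to the degree in $s$.\\[1ex]
{\em Step 1: an ansatz.} Put $Z_j^0=1+c_{j,0}$ for all $j$. For $j\in I^-$ we define, by increasing induction on $j$, a quotient $Z_j^-$ of polynomials in $s^{-1}$. All $k$ with $a_{jk}>0$ lie in $I^-$, so multiplying numerators and denominators gives $\prod_k(Z_k^-)^{a_{jk}}=A_j/B_j$. Let $N_j$ be the larger of $\deg B_j$ and $\deg A_j-\theta_j$, with degrees taken in $s^{-1}$, and put
$$P_j=B_j+\sum_{e=1}^{N_j}c_{j,-e}s^{-e},\qquad Z_j^-=(P_j/B_j)^{\epsilon_j}.$$
For $j\in I^+$ define $Z_j^+$ in the same way, with the arrows reversed, $s$ and $s^{-1}$ interchanged, and parameters $c_{j,e}$ for $e>0$. Put
$$\hat X_j=u_js^{\theta_j}\prod_k(Z_k^0Z_k^-)^{a_{jk}}(Z_k^+)^{a_{kj}},\qquad \hat Z_j=f_j(\hat X_j).$$
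The remaining factors are defined by $Z_j^+=\hat Z_j^+$ for $j\notin I^+$, by decreasing induction on $j$, and $Z_j^-=\hat Z_j^-$ for $j\notin I^-$, by increasing induction. By (\ref{reach}), each step uses only factors which are already defined.\\[1ex]
We claim that $\hat Z_j^+\in\C[[s,u,c]]$, $\hat Z_j^0\in\C[[u,c]]$ and $\hat Z_j^-\in\C[[s^{-1},u,c]]$ belong to $\cW$ for all $j$.\\[1ex]
{\em Step 2: wild vertices.} Let $j$ be wild. By (\ref{reach}), $\hat X_j$ is a rational function of the monomials $u_js^{\theta_j}$ and $c_{k,e}s^e$, regular and vanishing at the origin. Regard these monomials as independent variables $v$. Then $\log\hat Z_j$ is a D-finite series in $v$, because its partial derivatives are algebraic. Its part of positive, zero or negative degree in $s$ is its Hadamard product with the generating series of the lattice points of a rational polyhedron. That generating series is rational, and Hadamard products of D-finite series are D-finite \cite{L}. Taking exponentials and substituting the monomials back preserves differential algebraicity, by the chain rule. This proves the claim for $j$.\\[1ex]
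{\em Step 3: the other vertices.} We treat $j\in I^-$ by decreasing induction; the case $j\in I^+$ is symmetric. The series $W=\prod_k(Z_k^0)^{a_{jk}}(Z_k^+)^{a_{kj}}$ involves only non-negative powers of $s$, and lies in $\cW$ by Step 2 and induction. We have
$$\hat Z_j^{\epsilon_j}=H/B_j,\qquad H=B_j+\epsilon_ju_js^{\theta_j}A_jW.$$
The series $s^{N_j}H$ has only non-negative powers of $s$, and reduces to $s^{N_j}$ at $u=c=0$. It follows that $H^-=H/(H^0H^+)$ is a polynomial of degree at most $N_j$ in $s^{-1}$, and that
$$s^{N_j}H=(s^{N_j}H^-)\cdot(H^0H^+)$$
is the Weierstrass factorization. Hence $H^-$, $H^0$, $H^+$ lie in $\cW$. Since
$$\hat Z_j^-=(H^-/B_j)^{\epsilon_j},\qquad \hat Z_j^0=(H^0)^{\epsilon_j},\qquad \hat Z_j^+=(H^+)^{\epsilon_j},$$
the claim follows. Note that $H^-=B_j$ at $u_j=0$.\\[1ex]
{\em Step 4: a finite system.} For $j\in I^-$, let $\Psi_{j,-e}$ be the coefficient of $s^{-e}$ in $H^--B_j$. Define $\Psi_{j,e}$ for $j\in I^+$ symmetrically, and put $\Psi_{j,0}=\hat Z_j^0-1$ for all $j$. These series lie in $\cW$ and vanish at $u=0$. By the implicit function theorem, the system $c=\Psi(u,c)$ has a solution $c(u)$ in $\cW$ with $c(0)=0$.\\[1ex]
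After substituting it, all three factors of $\hat Z_j$ agree with $Z_j^+$, $Z_j^0$, $Z_j^-$. Thus the $\hat Z_j$ solve (\ref{whs}) with $u_j$ replaced by $u_js^{\theta_j}$. By uniqueness, the factors of $z_j(u_1s^{\theta_1},\ldots,u_rs^{\theta_r})$ lie in $\cW$. Their coefficients with respect to $u$ are monomials in $s$, so we may put $s=1$. This does not increase the transcendence degree of the ring generated by $u$, $s$ and the derivatives with respect to $u$, and it lowers it if it is finite. The proposition follows.\hb

If a wild vertex $j$ is not joined to any other vertex, then $z_j=f_j(u_j)$, and $j$ does not enter the other equations (\ref{whs}). Propositions \ref{system} and \ref{suff} therefore prove the ``if'' statements and the last sentence of Theorem \ref{main}.

\section{Symmetries and the proof of Theorem \ref{main}}\label{negative}

Let $Q'$ be a full subquiver of $Q$. Setting the variables outside $Q'$ equal to zero maps $T_+$ to the corresponding automorphism for $Q'$, by uniqueness of the factorization. This specialization preserves algebraicity and differential algebraicity. A shortest path between distinct wild vertices has no wild vertex in its interior, and there are no arrows between non-consecutive vertices on it.\\[1ex]
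We may therefore assume that $Q$ has vertices $1,\ldots,n$ with $n\geq2$, that there are $m_k\geq 1$ arrows from $k+1$ to $k$, and that all other arrows are loops. With $z_0=z_{n+1}=1$, equation (\ref{xy}) becomes
\begin{equation}\label{path}
X_k=\frac{z_k-1}{z_k^{\ell_k}}=x_kz_{k-1}^{m_{k-1}}=y_kz_{k+1}^{m_k}.
\end{equation}
We consider two cases:
\begin{itemize}
\item[(A)] $\ell_1,\ell_n\geq 2$, $\ell_k\leq 1$ for $1<k<n$, and $\theta_n>0>\theta_1$;
\item[(B)] $n=2$, $\ell_2\geq 2$, $\ell_1\leq 1$, and $\theta=(-2,1)$.
\end{itemize}
Let $K$ be the fraction field of $B$, and $S=\C(z_1,\ldots,z_n)\subset K$. The field $S$ is a finite extension of both $\C(x)$ and $\C(y)$. Let $R_+$ be the ring generated by the $x_k^{\pm1}$ and the power series in $x$ supported on $\theta\geq 0$. Let $R_-$ be generated by the $y_k^{\pm 1}$ and the power series in $y$ supported on $\theta\leq 0$. Write $K_\pm\subset K$ for their fraction fields. Since $T_+\in\cG_+$ and $T_0\circ T_-$ lies in the group $\cG_0\cG_-$, we have
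\begin{equation}\label{both}
u_1,\ldots,u_n\in K_+\cap K_-.
\end{equation}
Apart from the fact that $u$ is a system of coordinates, only (\ref{path}) and (\ref{both}) will be used. They are invariant under the {\em mirror symmetry of the notation} which reverses the numbering of the vertices, interchanges $x$ and $y$, and replaces $\theta$ by $-\theta$.

\subsection{Linear disjointness}

\begin{proposition}\label{disjoint} In cases (A) and (B), the field $S$ is linearly disjoint from $K_+$ over $\C(x)$, and from $K_-$ over $\C(y)$.
\end{proposition}

\proof If $\ell_k\leq 1$, then $z_k$ is a rational function of $X_k$. For the first statement it therefore suffices to show, for each wild $k\in\{1,n\}$, that
$$p_k(z)=z^{\ell_k}-X_k^{-1}z+X_k^{-1}$$
is irreducible over $K_+(z_1,\ldots,z_{k-1})$.\\[1ex]
We use the following criterion. Suppose that $X_k$ is a unit of a normal domain $R$, and that $\rho:R\rightarrow\C((t))$ is a homomorphism such that $\rho(X_k)$ has order $-1$. Then $p_k$ is irreducible over the fraction field of $R$. Indeed, monic factors of $p_k$ have coefficients in $R$, and $\rho(p_k)$ is an Eisenstein polynomial.\\[1ex]
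The ring $R_+$ is normal, as a localization of the completion of a normal affine monoid algebra. Call $\omega\in{\bf Z}^n$ admissible if $\omega\cdot d>0$ for all non-zero $d\in{\bf N}^n$ with $\theta(d)\geq0$. Substituting Laurent series of orders $\omega_k$ for the $x_k$ then defines a homomorphism $R_+\rightarrow\C((t))$.\\[1ex]
Since $\theta_1<0$, the vector $(-1,N,\ldots,N)$ is admissible for large $N$. As $X_1=x_1$, the criterion shows that $p_1$ is irreducible if $\ell_1\geq 2$.\\[1ex]
To treat $p_n$, put $w_k=n+2-k$ and
$$\zeta_k=t^{-w_k},\qquad \chi_k=(\zeta_k-1)\zeta_k^{-\ell_k}\quad(1\leq k<n),\qquad \zeta_0=1,\qquad \chi_n=t^{-1}.$$
The Laurent series $\xi_k=\chi_k\zeta_{k-1}^{-m_{k-1}}$ have orders
$$\omega_1=(\ell_1-1)w_1,\qquad \omega_k=(\ell_k-1)w_k+m_{k-1}w_{k-1}\ \ (1<k<n),\qquad \omega_n=3m_{n-1}-1.$$
In case (A) these are all positive. In case (B) we have $\omega_1\geq-3$ and $\omega_2\geq 2$, while $\theta(d)\geq0$ means $d_2\geq 2d_1$. So $\omega$ is admissible in both cases, and $x_k\mapsto\xi_k$ defines $\rho:R_+\rightarrow\C((t))$.\\[1ex]
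In case (A), $\rho$ extends to $R_+[z_1]\simeq R_+[z]/(p_1)$ by $z_1\mapsto\zeta_1$. Let $R$ be the localization of this ring at the kernel of $\rho$. Since $\zeta_1$ is a simple root of $\rho(p_1)$, the ring $R$ is \'etale over $R_+$, hence normal. In case (B), let $R$ be the localization of $R_+$ at the kernel of $\rho$. By induction on $k$ and (\ref{path}), the elements $z_k$ for $k<n$ and $X_k$ for $k\leq n$ are units of $R$, with images $\zeta_k$ and $\chi_k$. The criterion now applies to $p_n$.\\[1ex]
In case (A) the second statement is the mirror image of the first. In case (B) it requires only the irreducibility of $p_2$ over $K_-$. Here $X_2=y_2$ and $\theta_2>0$, so this is the mirror image of the argument for $p_1$.\hb

\subsection{A discrete symmetry}

The derivations of $S$ have the two commuting bases
$$\partial_k=x_k\frac{\partial}{\partial x_k}\qquad\mbox{and}\qquad D_k=y_k\frac{\partial}{\partial y_k}\qquad(1\leq k\leq n),$$
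and they act on $K$. For a finitely generated field $F$ of transcendence degree $n$ over $\C$, let $F\{U\}$ be the ring of differential polynomials in $U_1,\ldots,U_n$. This is the symmetric algebra over $F$ of the free module on the $U_j$ over the ring of differential operators of $F$. Thus it does not depend on a choice of basis of derivations, and it is compatible with finite extensions of $F$. Any automorphism of $F$ over $\C$ acts on $F\{U\}$, fixing the $U_j$ and acting on derivations by conjugation.\\[1ex]
Let $\fp\subset S\{U\}$ be the ideal of all differential equations of $u$, that is, the kernel of the evaluation $U_j\mapsto u_j$. Put
$$\fp_x=\fp\cap\C(x)\{U\},\qquad \fp_y=\fp\cap\C(y)\{U\}.$$
By (\ref{both}), evaluation maps $\C(x)\{U\}$ to $K_+$ and $\C(y)\{U\}$ to $K_-$. So Proposition \ref{disjoint} gives
\begin{equation}\label{descent}
S\cdot\fp_x=\fp=S\cdot\fp_y.
\end{equation}
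Let $E\ni z_n$ be a splitting field of $p_n$ over $\C(X_n)=\C(y_n)$, and put
$$\tilde S=E(z_1,\ldots,z_{n-1}),\qquad F=E(y_1,\ldots,y_{n-1})\subset\tilde S,\qquad \fa=F\cdot\fp_y\subset F\{U\}.$$
Choose a root $z'\neq z_n$ of $p_n$, and put $\varphi=(z_n/z')^{m_{n-1}}\in E$. This element is not constant. Otherwise $z'=cz_n$ with $c\in\C$, and (\ref{path}) gives $c^{\ell_n}(z_n-1)=cz_n-1$, whence $c=1$.

\begin{proposition}\label{discrete} Let $h$ be the automorphism of $F$ over $E$ which multiplies $y_{n-1}$ by $\varphi$ and fixes the other $y_k$. Then $h(\fa)=\fa$.
\end{proposition}

\proof Choose $\gamma\in{\rm Gal}(E/\C(X_n))$ with $\gamma(z_n)=z'$. Extend it to an automorphism $\gamma_1$ of $\tilde S$ fixing $z_1,\ldots,z_{n-1}$. By (\ref{path}), $\gamma_1$ fixes all $x_k$. Hence it fixes $\C(x)\{U\}$ pointwise, and preserves $\tilde S\cdot\fp_x$. By (\ref{descent}), this ideal equals $\tilde S\cdot\fa$.\\[1ex]
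Again by (\ref{path}), $\gamma_1$ multiplies $y_{n-1}$ by $\varphi$ and fixes the other $y_k$. It therefore preserves $F$, and so it preserves $\tilde S\cdot\fa\cap F\{U\}=\fa$.\\[1ex]
We can also extend $\gamma$ to an automorphism $\gamma_2$ of $F$ fixing all $y_k$. It fixes $\fp_y$ pointwise and thus preserves $\fa$ as well. Finally, $h=\gamma_1\gamma_2^{-1}$ on $F$.\hb

\begin{corollary}\label{notalg} In cases (A) and (B), the automorphism $T_+$ is not algebraic.
\end{corollary}

\proof Otherwise $y_{n-1}$ is algebraic over $\C(u)$, say $P(y_{n-1},u)=0$ for a non-zero polynomial $P$ over $\C$. Then $P(y_{n-1},U)\in\fa$, and so $P(\varphi^py_{n-1},U)\in\fa$ for all $p\geq0$. Embed $\tilde S$ over $S$ into an algebraic closure of $K$, and evaluate at $u$. The non-zero polynomial $P(\,\cdot\,,u)$ then has the infinitely many roots $\varphi^py_{n-1}$, a contradiction.\hb

Since $u$ is algebraic over $\C(x)$ if and only if it is so over $\C(y)$, the corollary also holds in the mirror image of case (B). This completes the proof of part 1 of Theorem \ref{main}.

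\subsection{Infinitesimal symmetries}

From now on we are in case (A). Write $\ell=\ell_n$. The function $(z-1)z^{-\ell}$ has a simple critical point at $z_c=\ell/(\ell-1)$, with critical value $X_c\neq0$. Put $\pi=X_n-X_c$. Let $\Omega$ be the field of Puiseux series in $\pi$ over an algebraic closure of $\C(z_1,\ldots,z_{n-1})$. It is algebraically closed. The derivations $\partial/\partial z_k$ for $k<n$ and $\partial/\partial X_n$ act termwise on $\Omega$, they commute, and their common constants are $\C$. Thus all derivations of $S$ extend to any copy of $S$ in $\Omega$, and from there to $\Omega$.\\[1ex]
The polynomial $p_n$ has two roots of the form $z_c\pm c\,\pi^{1/2}+\ldots$ in $\C[[\pi^{1/2}]]$, with $c\neq0$. Embed $\tilde S$ into $\Omega$ so that $z_n$ is one of them, and take the other one for $z'$. Then
$$L=\log\varphi\in\C[[\pi^{1/2}]]$$
has order $1/2$. We have $D_kL=0$ for $k<n$, and $D_nL=\psi$ with $\psi=D_n\varphi/\varphi\in E$.\\[1ex]
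For a vector field $w=\sum_kw_kD_k$ with coefficients in $\Omega$, let $\varepsilon_w$ be the $\Omega$-linear derivation of $\Omega\{U\}=\Omega\otimes_SS\{U\}$ given by
$$\varepsilon_w(D^\alpha U_j)=D^\alpha(wU_j).$$
It commutes with the action of all vector fields, and so $[\varepsilon_v,\varepsilon_w]=\varepsilon_{[w,v]}$. Hence
$$\fL=\{w\,:\,\varepsilon_w(\Omega\cdot\fp)\subset\Omega\cdot\fp\}$$
is a Lie algebra over $\C$.

\begin{lemma}\label{members} The vector fields $D_{n-1}$, $L\cdot D_{n-1}$ and $\partial_2$ belong to $\fL$.
\end{lemma}

\proof The ideal $\Omega\cdot\fp$ is generated by the elements $P\in\fp_y$ whose coefficients are polynomials in $y$. Fix such a $P$.\\[1ex]
The automorphism $h^p$ multiplies $y_{n-1}$ by $\varphi^p$, fixes $D_k$ for $k<n$, and replaces $D_n$ by $D_n-p\psi D_{n-1}$. Let $\Pi(\kappa,\lambda)\in F\{U\}[\kappa,\lambda]$ be obtained from $P$ by replacing $y_{n-1}$ by $\kappa y_{n-1}$ in the coefficients, and $D_n$ by $D_n-\lambda\psi D_{n-1}$ in the derivatives $D^\alpha U_j$. By Proposition \ref{discrete},
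$$\Pi(\varphi^p,p)=h^p(P)\in\fa\qquad\mbox{for all }p\geq 0.$$
The powers of $\varphi$ are distinct, so the functions $p\mapsto\varphi^{ap}p^b$ are linearly independent over $E$. Hence all coefficients of $\Pi$ lie in $\fa$, and so do its two partial derivatives at $(1,0)$. These are
$$\frac{\partial\Pi}{\partial\kappa}(1,0)=D_{n-1}P-\varepsilon_{D_{n-1}}P,\qquad \frac{\partial\Pi}{\partial\lambda}(1,0)=L\,\varepsilon_{D_{n-1}}P-\varepsilon_{LD_{n-1}}P.$$
The first formula is the Leibniz rule. The second follows from the operator identity
$$\frac{d}{d\lambda}\Big|_{\lambda=0}(D_n-\lambda\psi D_{n-1})^a=-\sum_{i+j=a-1}D_n^i\,\psi\,D_n^j\,D_{n-1}=-[D_n^a,L]\,D_{n-1}.$$
Since $D_{n-1}P\in\fa$, we obtain $D_{n-1}\in\fL$ and then $LD_{n-1}\in\fL$.\\[1ex]
The argument for $D_{n-1}$ does not involve $L$. Its mirror image, using a splitting field of $p_1$ in $\Omega$, shows that $\partial_2\in\fL$.\hb

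\begin{lemma}\label{infinite} The Lie algebra $\fL$ is infinite-dimensional.
\end{lemma}

\proof Put $v=\partial_2$. For $k<n$, the element $\tau_k=d\log z_k/d\log X_k$ is a non-zero rational function of $z_k$. By (\ref{path}),
$$v(X_1)=0,\qquad v\log X_2=1,\qquad v\log X_{k+1}=m_k\tau_k\,v\log X_k\quad(2\leq k<n).$$
Thus $v$ preserves $\C(z_1,\ldots,z_{n-1})$, and $v\log X_n$ is a non-zero element of this field. As $X_c\neq0$, the derivation $v$ lowers the order of any Puiseux series of non-zero order by exactly one.\\[1ex]
In the same way, $\sigma=D_{n-1}\log X_1$ is a non-zero element of $\C(z_1,\ldots,z_{n-1})$. The vector fields $w_a={\rm ad}(v)^a(LD_{n-1})$ belong to $\fL$ by Lemma \ref{members}. Since $v(X_1)=0$, we have
$$w_a(X_1)/X_1=v^a(L\sigma),$$
and this series has order $\frac12-a$. Hence the $w_a$ for $a\geq0$ are linearly independent over $\C$.\hb

\begin{lemma}\label{finite} If $T_+$ is differentially algebraic, then $\fL$ is finite-dimensional.
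\end{lemma}

\proof By assumption, the domain $S\{U\}/\fp$ has finite transcendence degree $N$ over $S$. Let $\mathfrak q$ be a minimal prime over $\Omega\cdot\fp$, and $M$ the fraction field of $\Omega\{U\}/\mathfrak q$. By flatness, $\mathfrak q\cap S\{U\}=\fp$. The field $M$ has transcendence degree at most $N$ over $\Omega$. In characteristic zero, a derivation which preserves an ideal preserves its minimal primes. So the $D_k$, and the $\varepsilon_w$ for $w\in\fL$, act on $M$.\\[1ex]
Let $w_0,\ldots,w_N\in\fL$, and write $w_a=\sum_kw_{ak}D_k$. The $\Omega$-linear derivations of $M$ form a space of dimension at most $N$ over $M$. Hence there are $c_a\in M$, not all zero, with $\sum_ac_a\varepsilon_{w_a}=0$. This means
$$\sum_ac_aD^\alpha(w_aU_j)=0\qquad\mbox{in $M$, for all }\alpha,j.$$
Since $u$ is a system of coordinates, the matrix $(D_kU_j)$ is invertible over $M$. So $w_{ak}$ is a linear combination of the $w_aU_j$, with coefficients in $M$ independent of $a$. The Leibniz rule now gives
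$$\sum_ac_aD^\beta w_{ak}=0\qquad\mbox{for all }\beta,k.$$
This linear system for the $c_a$ has coefficients in $\Omega$, hence a non-zero solution in $\Omega$. Choose one with minimal support and with one entry equal to $1$. Its derivatives are solutions with smaller support, so they vanish. Thus the $c_a$ can be taken in $\C$, and $\dim_\C\fL\leq N$.\hb

By Lemmas \ref{infinite} and \ref{finite}, $T_+$ is not differentially algebraic in case (A). This proves part 3 of Theorem \ref{main}, and with it the remaining implication of part 2.

\section{Examples}\label{examples}

\subsection{Kronecker quivers with loops}

Let $Q$ have $m$ arrows from $2$ to $1$, with $\ell$ loops at $2$ and none at $1$. Take $\theta=(-1,a)$ with $0<a<m$. The series $Q^1_\mu$, $Q^2_\mu$ are then functions of $t=x_1^ax_2$. Define
$$M(\eta)=\sum_{n\geq1}\frac{1}{n}\binom{\ell n-1}{n-1}\binom{mn}{an}\eta^n.$$

\begin{proposition}\label{period} We have $Q^1_\mu=(Q^2_\mu)^a$ and
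$$Q_\mu^2=e^{M(\eta)},\qquad\mbox{where}\quad t=\eta\,e^{-a(m-a)M(\eta)}.$$
For $\ell\geq2$, these series are transcendental.
\end{proposition}

\proof The automorphism $T_0$ is induced by conjugation with a series in the single monomial of dimension vector $(a,1)$, so it fixes $t$. By (\ref{wcf}), this means $Q_\mu^1=(Q_\mu^2)^a$.\\[1ex]
In (\ref{whs}), the series $z_1=1+u_1(z_2^+)^m$ has no terms of degree below $-1$. Hence $z_1^-=1+c$ with $c$ homogeneous of degree $-1$, and comparing terms of that degree gives $c=u_1/z_1^0$. Thus $X_2=u_2(z_1^0)^m(1+c)^m$. The part of degree zero of $X_2^n$ is $\binom{mn}{an}\eta^n$, where $\eta=u_1^au_2(z_1^0)^{m-a}$. By Lagrange inversion,
$$\log f_2(x)=\sum_{n\geq 1}\frac1n\binom{\ell n-1}{n-1}x^n.$$
Therefore $\log z_2^0=M(\eta)$, and the formula follows from $z_k^0=Q_\mu^k$.\\[1ex]
If $Q^2_\mu$ were algebraic in $t$, then $\eta M'(\eta)$ would be algebraic in $\eta$. For $\ell\geq2$, Stirling's formula shows that its coefficients are asymptotic to $C\rho^n/n$ with $C,\rho>0$. This is impossible for an algebraic series \cite{F}.\hb

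For $\ell=0$ and $a=1$, one recovers the diagonal formula of \cite{R2}:
\begin{equation}\label{diag}
Q_\mu^1=Q_\mu^2=f(t)^m,\qquad f=1+tf^{(m-1)^2}.
\end{equation}
For $\ell=2$, $m=3$ and $a=1$ we find
$$1+2\eta M'(\eta)=\sum_{n\geq0}\frac{(3n)!}{n!^3}\eta^n,\qquad Q_\mu^2=1+3t+45t^2+973t^3+\ldots$$
The first series is the period of the Hesse pencil of elliptic curves. For $\ell=m=2$ and $a=1$, it is replaced by the complete elliptic integral $\sum_n\binom{2n}{n}^2\eta^n$. If we also place at least two loops at the vertex $1$, then $T_+$ is no longer differentially algebraic, for any $\theta$ with $\theta_2>0>\theta_1$.

\subsection{Quivers without oriented cycles}

Let $m\geq3$. Let $Q$ have four vertices, with $m$ arrows $2\rightarrow1$, with $m$ arrows $4\rightarrow3$, and with $c\geq1$ further arrows, each leading from $\{3,4\}$ to $\{1,2\}$. For a single integral stability, all factors are algebraic by Theorem \ref{main}. This changes for generic stabilities.\\[1ex]
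The factorization in $\cG_+\cG_0\cG_-$ and its description by the Harder-Narasimhan recursion also make sense for real functionals. Take $\theta=(-1,1,-\alpha,\alpha)$ with $\alpha>0$ irrational. Then $T_0$ is supported on the plane spanned by $\delta=(1,1,0,0)$ and $\delta'=(0,0,1,1)$. Let $\theta'$ be an integral functional with $\theta'(\delta')>0>\theta'(\delta)$, and let $T_{0,+}$ be the first factor of $T_0$ with respect to $\theta'$. It collects the rays of this plane on which $\theta'$ is positive. Each of its coefficients is determined by Euler characteristics of smooth models for an infinitesimal perturbation of $\theta$ in the direction of $\theta'$.

\begin{corollary}\label{acyclic} The automorphism $T_{0,+}$ is not differentially algebraic.
\end{corollary}

\proof Consider a representation whose dimension vector lies in the plane. Its restriction to $\{1,2\}$ is a subrepresentation on which $\theta$ vanishes. So the representation is semistable if and only if its restrictions to $\{1,2\}$ and to $\{3,4\}$ both are. The corresponding identity in the Hall algebra gives $T_0=T'\circ T''$, where $T'$ and $T''$ are defined by the diagonal series of the two Kronecker subquivers.\\[1ex]
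The antisymmetrized Euler form takes the value $c$ on $(\delta,\delta')$. By (\ref{diag}), $T'$ fixes $x^\delta$ and multiplies $x^{\delta'}$ by $f(x^\delta)^{mc}$. Likewise, $T''$ fixes $x^{\delta'}$ and multiplies $x^\delta$ by $f(x^{\delta'})^{-mc}$. Hence $T_0$ acts on $\C[[x^\delta,x^{\delta'}]]$ as the automorphism $T$ of the two-vertex quiver with $mc$ parallel arrows and $(m-1)^2\geq4$ loops at each vertex. Now apply part 3 of Theorem \ref{main}.\hb

\end{document}
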